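# Doubly exponential homology in Vietoris–Rips complexes of hypercubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_{n,r}$ be the Vietoris–Rips complex of the $n$-cube at scale $r$. Adams and Virk proved that its Betti number in degree $2^r-1$ is at least $2^{n-r-1}\binom n{r+1}$. We show that for large $r$, all $n\ge r+2$ and almost all $q<2^r$, the $q$-th Betti number is $2^n\,n^{2^{r+O(\log^2 r)}}$, and that any prescribed torsion occurs in these degrees. We prove Shukla's conjecture that $X_{n,r}$ is $2^r$-collapsible, so there is no homology in degrees $q\ge 2^r$. We also replace the Adams–Virk propagation inequality by an exact formula.

## 1. Introduction

Let $Q_n=\mathbb F_2^n$ with the Hamming distance $d$. For $Y\subseteq Q_n$, the simplices of $\mathrm{VR}(Y;r)$ are the subsets of $Y$ of diameter at most $r$. Put $X_{n,r}=\mathrm{VR}(Q_n;r)$. This is a simplex for $n\le r$ and a sphere of dimension $2^r-1$ for $n=r+1$. Homology has integer coefficients, $\beta_q$ is its rank, and $\log=\log_2$.

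### Previous results

For $r\le3$ and $n>r$, the complex $X_{n,r}$ is homotopy equivalent to an explicit wedge of spheres [1, 9, 14]. The action of the symmetry group on its rational homology is also known in these cases [10].

For general $r\ge2$, Adams and Virk [2, Theorem 4.1] proved
$$\beta_{2^r-1}(X_{n,r})\ \ge\ 2^{n-r-1}\binom n{r+1}.\tag{1}$$
Their propagation argument [2, Theorems 6.4 and 6.5] gives, for $q\ge1$,
$$\beta_q(X_{n,r})\ \ge\ \sum_{m=1}^n b(n,m)\,\mathcal R_m,\qquad b(n,m)=\sum_{i=m}^n2^{i-m}\binom{i-1}{m-1}.\tag{2}$$
Here $\mathcal R_m$ is the rank of $H_q(X_{m,r})$ modulo the classes coming from the $2m$ facets of $Q_m$. They also found nonzero homology in some positive degree at most $2r$, for large $n$.

Later work includes the following.

- Briggs, Feng and Wells [5] obtained further nonvanishing results from Hadamard matrices.
- Bendersky, Elia and Grbić [4] gave bounds on connectivity and cohomological dimension. They also reproved and extended propagation results using toric topology.
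- Shukla [14] conjectured that the collapsibility number of $X_{n,r}$ is $2^r$ for $n>r$, and proved this for $r=2,3$. Selvaraja [13] proved it for $n=r+2$. Using a theorem of Gao and Zhao [11], he obtained the general upper bound $2^{r+1}-4$ for $r\ge 2$.

To my knowledge, (1) has remained the largest explicit lower bound for general $r$. It is less than $2^nn^{r+1}$, and it equals $2r+4$ when $n=r+2$.

### New results

Write $G^N$ for the direct sum of $N$ copies of $G$.

**Theorem A.** Let $0<\varepsilon<1/2$ and let $G$ be a finitely generated abelian group. There are $c>0$ and $r_0$, depending only on $\varepsilon$ and $G$, with the following property. If
$$r\ge r_0,\qquad n\ge r+2,\qquad \varepsilon2^r\le q\le(1-\varepsilon)2^r,$$
then $H_q(X_{n,r})$ has a direct summand $G^N$ with
$$N\ \ge\ 2^n\cdot2^{\,c\,2^r}\cdot n^{\,2^{\,r-7\log^2r}}.$$

A ball of radius $\rho\ge2$ in $Q_n$, $n\ge2$, has at most $n^\rho$ points. Counting simplices therefore gives $\beta_q(X_{n,r})\le2^nn^{rq}$, and trivially $\beta_q(X_{n,r})\le2^{2^n}$. Taking $G=\mathbb Z$, we get, uniformly in the range of Theorem A,
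$$\beta_q(X_{n,r})=2^n\,n^{2^{\,r+O(\log^2r)}}.$$
If in addition $n-r$ is bounded, then $\beta_q(X_{n,r})=2^{\Theta(2^r)}$.

Taking $G=\mathbb Z/2$ shows that, for large $r$ and every $n\ge r+2$, the complex $X_{n,r}$ is not homotopy equivalent to a wedge of spheres. This answers a question of Adamaszek and Adams [1], repeated in [2, §8].

**Theorem B.** For all $n>r\ge1$, the collapsibility number of $X_{n,r}$ is $2^r$. In particular, $H_q(X_{n,r})=0$ for all $q\ge2^r$.

This is Shukla's conjecture. It shows that Theorem A covers all but an arbitrarily small proportion of the degrees in which homology can occur.

For $q\ge1$, let $E_m(q,r)$ be the quotient of $H_q(X_{m,r})$ by the classes coming from all facets of $Q_m$ *except one*.

**Theorem C.** For all $n,r,q\ge1$,
$$H_q(X_{n,r})\ \cong\ \bigoplus_{m=1}^nE_m(q,r)^{\,b(n,m)}.$$
There is a largest integer $m=m(r)$ for which some $E_m(q,r)$ is nonzero. It satisfies $m(r)\le r2^{r-1}+1$ for all $r$, and $m(r)\ge2^{r-7\log^2r}$ for large $r$.

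Thus (2) becomes an equality when $\mathcal R_m$ is replaced by $\operatorname{rank}E_m\ge\mathcal R_m$. For each $r$, finitely many cubes determine the homology for all $n$. With this replacement, [2, Question 8.6] has a positive answer.

Theorem A is asymptotic in $r$. The same method gives explicit bounds at small scales.

**Proposition D.** Let $r$ be even and $n\ge r+2$.

1. If $r\ge4$, then $\beta_{2^r-1}(X_{n,r})\ge2^{n-r-1}\binom{n+1}{r+2}$.
2. If $r\ge8$, then $\beta_{2^{r-1}-1}(X_{n,r})\ge2^{n-r-1}\,3^{2^{r-3}}$.

Part 1 improves (1) by the factor $(n+1)/(r+2)$. Part 2 gives $\beta_{127}(X_{10,8})>10^{15}$, whereas (1) provides $20$ classes in that complex.

## 2. A splitting lemma

We write $e_i$ for standard basis vectors, $|x|$ for Hamming weight, and $\bar x=x+\mathbf 1$ for the antipode of $x$. Two points are *far* if their distance exceeds $r$. The notation $G\preceq G'$ means that $G$ is isomorphic to a direct summand of $G'$.

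It is convenient to grade homology by the number of vertices, so put $h_j(Y)=\widetilde H_{j-1}(Y)$. In particular $h_0(\{\emptyset\})=\mathbb Z$. With this grading, the augmented chain complex of a join is the tensor product of those of its factors. The Künneth theorem gives
$$h_i(Y)\otimes h_j(Y')\ \preceq\ h_{i+j}(Y*Y').\tag{3}$$

The independence complex of a graph $\Gamma$ is denoted $\mathrm{Ind}(\Gamma)$, and $\mathrm{Ind}(Q_k)$ refers to the cube graph. Disjoint unions of graphs give joins of independence complexes. An *octahedral sphere* with $2a$ vertices is the independence complex of $a$ disjoint edges.

The case $L_\alpha=\{\emptyset\}$ of the next lemma is the maximal-simplex argument used in [2, §4].

**Lemma 1.** Let $X$ be a finite simplicial complex. For each $\alpha$ in a finite set, let $L_\alpha*P_\alpha$ be a subcomplex of $X$, where $P_\alpha$ is an octahedral sphere with $2a$ vertices. Let $\sigma_\alpha$ be a facet of $P_\alpha$. Assume that:

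1. there is a simplicial retraction $\mathrm{lk}_X(\sigma_\alpha)\to L_\alpha$;
2. $\sigma_\beta\notin L_\alpha*P_\alpha$ for $\beta\ne\alpha$.

Then $\bigoplus_\alpha h_j(L_\alpha)\preceq h_{a+j}(X)$ for every $j$.

*Proof.* Let $[P_\alpha]$ be the fundamental cycle, oriented so that $\sigma_\alpha$ has coefficient $1$. Then $\iota_\alpha(\tau)=\tau*[P_\alpha]$ is a chain map of degree $a$ from the augmented chains of $L_\alpha$ to those of $X$.

In the other direction, send $\tau*\sigma_\alpha$ to $\tau$, and send simplices not containing $\sigma_\alpha$ to $0$. This is a chain map of degree $-a$ to the augmented chains of the link. Let $\kappa_\alpha$ be its composite with the retraction. Then $\kappa_\alpha\iota_\alpha$ is the identity, and $\kappa_\beta\iota_\alpha=0$ for $\beta\neq\alpha$ by assumption 2. ∎

## 3. Independence complexes of cubes

**Lemma 2.** Let $G$ be a finitely generated abelian group. For every sufficiently large $k$ there is an integer $a$ such that $G\preceq h_a(\mathrm{Ind}(Q_k))$ and $G\preceq h_{a+1}(\mathrm{Ind}(Q_k))$.

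*Proof.* Enlarging $G$, we may assume $\mathbb Z\preceq G$.

*Step 1: an induced subgraph of a cube with the right homology.* A suitable finite wedge of spheres and Moore spaces has $\widetilde H^2\cong\widetilde H^3\cong G$. The barycentric subdivision of a triangulation of it is a flag complex. It therefore equals $\mathrm{Ind}(\Gamma)$ for a graph $\Gamma$ on $\{1,\dots,v\}$. Put
$$J=\{e_1,\dots,e_v\}\cup\{e_i+e_j:\ ij\text{ is an edge of }\Gamma\}\subseteq Q_v.$$
As an induced subgraph of $Q_v$, this is $\Gamma$ with every edge subdivided once.

By a theorem of Csorba [8], $\mathrm{Ind}(J)$ is homotopy equivalent to the suspension of the Alexander dual of $\mathrm{Ind}(\Gamma)$. To see this, write $\mathrm{Ind}(J)$ as the union of two subcomplexes: the simplex on $e_1,\dots,e_v$, and the union of the closed stars of the vertices $e_i+e_j$. The second is contractible by the nerve theorem, because any collection of these stars intersects in a cone. The two subcomplexes meet in the family of vertex sets that are disjoint from some edge of $\Gamma$. This family is the Alexander dual.

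Alexander duality gives $h_j(\mathrm{Ind}(J))\cong\widetilde H^{v-j-1}(\mathrm{Ind}(\Gamma))$. Hence
$$h_{v-4}(\mathrm{Ind}(J))\cong h_{v-3}(\mathrm{Ind}(J))\cong G.\tag{4}$$

*Step 2: realizing copies of $J$ as a link.* Let $\Lambda=\mathbb F_2^v\times\mathbb F_2^8$. Denote the standard basis of the second factor by $f_1,\dots,f_4,f_1',\dots,f_4'$. Put
$$W=(J\times\{0\})\cup\{(0,f_i),(0,f_i'):1\le i\le4\},\qquad S=\Lambda\setminus(W+W).$$
If $(x,y)\in W+W$, then $|y|\le2$. Moreover, $|y|=1$ forces $x\in J$, and $|y|=2$ forces $x=0$. In particular, $S$ contains more than half of $\Lambda$, so it spans $\Lambda$.

We claim that
$$\text{for every }(x,y)\notin W\text{ there is }i\le4\text{ with }(x,y+f_i)\in S.\tag{5}$$

- If $y=0$, then $x\notin J$ and any $i$ works.
- If $|y|=1$, then $x\ne0$ and any $i$ with $f_i\ne y$ works.
- If $|y|\in\{2,3\}$, take $f_i$ outside the support of $y$.
- If $|y|\ge4$, any $i$ works.

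Let $k\ge v+4+|S|$. Define a linear surjection $\pi:Q_k\to\Lambda$ as follows. Send the first $v$ basis vectors to the elements $(e_i,0)$, the next four to the elements $(0,f_i+f_i')$, and the remaining ones onto $S$, allowing repetitions. Let $\nu=|\ker\pi|$.

Consider an edge of $Q_k$ with both ends in $\pi^{-1}(W)$. Its direction cannot map into $S$. If its direction is among the first $v$, both ends lie over $J\times\{0\}$. Otherwise its ends lie over $(0,f_i)$ and $(0,f_i')$ for some $i$. So the graph induced on $\pi^{-1}(W)$ is the disjoint union of $4\nu$ single edges and $\nu$ copies of $J$, the latter being the translates of $J$ by $\ker\pi$.

The independence complex of this graph is $L*P$, where $L=\mathrm{Ind}(J)^{*\nu}$ and $P$ is octahedral. The set $\sigma=\pi^{-1}\{(0,f_1),\dots,(0,f_4)\}$ is a facet of $P$. By (5), every vertex outside $\pi^{-1}(W)$ has a neighbor in $\sigma$. Hence the link of $\sigma$ in $\mathrm{Ind}(Q_k)$ is exactly $L$.

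Lemma 1 gives $h_j(L)\preceq h_{j+4\nu}(\mathrm{Ind}(Q_k))$. By (3) and (4), we have $G\preceq G^{\otimes\nu}\preceq h_j(L)$ for $j=\nu(v-4)$ and for $j=\nu(v-4)+1$. ∎

## 4. Patterns

We next find, inside $X_{n,r}$, links that retract onto joins of many copies of $\mathrm{Ind}(Q_k)$.

Call a subset of $Q_r$ *symmetric* if it is invariant under $x\mapsto\bar x$. Consider a partition into nonempty symmetric parts
$$Q_r=A_0\sqcup A_1\sqcup D_1\sqcup\dots\sqcup D_M\sqcup R\sqcup B,\qquad M\ge0,$$
and put $A=Q_r\setminus(R\cup B)$. We call it a *pattern* if the following two conditions hold.

**(P1)** Any two distinct parts other than $B$ are at distance at least $2$. Each $D_j$ is at distance at least $3$ from $A_1$, from $R$, and from every other $D_i$.

**(P2)** There is a coloring $\chi:Q_r\to\mathbb F_2$ with $\chi(\bar x)=\chi(x)$ such that every point of $B$ has neighbors of both colors in $A_0$, and neighbors of both colors in $A\setminus A_0$.

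**Lemma 3.** Given a pattern, let $L=\mathrm{VR}(R\times Q_2;r)$. If $s=n-r-1\ge1$, then for every $j$,
$$h_j(L)^{\,2^ss^M}\ \preceq\ h_{|A|+j}(X_{n,r}).$$

*Proof.* Write $Q_n=Q_r\times Q_1\times Q_s$. Since $d(x,y)=r-d(\bar x,y)$, the points $(x,i,z)$ and $(y,i',w)$ are far if and only if
$$d(\bar x,y)<d(i,i')+d(z,w).\tag{6}$$

Choose $(c_1,\dots,c_M)\in\{1,\dots,s\}^M$. Define $\phi:A\to Q_s$ to be $0$ on $A_0$, $e_1$ on $A_1$, and $e_{c_j}$ on $D_j$. Put
$$V=\{(x,i,\phi(x)):x\in A,\ i\in Q_1\},\qquad V'=R\times Q_1\times\{0,e_1\}.$$
We identify $L$ with $\mathrm{VR}(V';r)$.

*The join.* Suppose $(x,i,z)$ and $(y,i',w)$ are far points of $V\cup V'$. By (6), $d(\bar x,y)\le d(z,w)\le2$. The case $d(z,w)=2$ can occur only if one of $x,y$ lies in some $D_j$ and neither lies in $A_0$. Since $x$ and $\bar x$ lie in the same part, (P1) forces $x$ and $y$ to lie in the same part.

If this part is contained in $A$, then $z=w$, and (6) says exactly that $y=\bar x$ and $i\ne i'$. So $P=\mathrm{VR}(V;r)$ is an octahedral sphere with $2|A|$ vertices, and $L*P\subseteq X_{n,r}$. Because $\chi(\bar x)=\chi(x)$, the set
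$$\sigma=\{(x,\chi(x),\phi(x)):x\in A\}$$
is a facet of $P$.

*The link.* Let $(y,i',w)\notin\sigma$.

- If $y\in A$, then $(i',w)\ne(\chi(y),\phi(y))$. So our point is far from $(\bar y,\chi(y),\phi(y))\in\sigma$.
- If $y\in B$, then (P2) gives a neighbor $x\in A$ of $y$ with $\chi(x)\ne i'$ and $\phi(x)\ne w$. Indeed, take $x\in A_0$ if $w\ne0$, and $x\in A\setminus A_0$ if $w=0$. So our point is far from $(\bar x,\chi(x),\phi(x))\in\sigma$.

Thus every vertex of the link of $\sigma$ lies in $R\times Q_1\times Q_s$. The $1$-Lipschitz map $(y,i',w)\mapsto(y,i',w_1e_1)$ retracts this link onto $L$.

*Independence.* Translate the whole configuration by $(0,0,u)$, for each $u\in Q_s$. We obtain $2^ss^M$ configurations, and their functions $\phi+u:A\to Q_s$ are pairwise distinct. If the simplex $\sigma$ of one configuration lies in the complex $L*P$ of another, then the two functions agree at every point of $A$. So Lemma 1 applies. ∎

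**Lemma 4.** Let $0\le\ell<r$. Suppose the symmetric set $R\subseteq Q_r$ is a union of $2g$ cosets of $\langle e_1,\dots,e_\ell\rangle$, any two of which are at distance at least $2$. Then
$$\mathrm{VR}(R\times Q_2;r)\cong\mathrm{Ind}(Q_{\ell+3})^{*g}.$$

*Proof.* Points $(x,z)$ and $(y,w)$ of $R\times Q_2$ are far if and only if $d(\bar x,y)<d(z,w)$. By the hypothesis on $R$, this holds exactly when their difference is one of
$$(\mathbf 1,01),\quad(\mathbf 1,10),\quad(\mathbf 1,11),\quad(\mathbf 1+e_i,11)\ \ (1\le i\le\ell).$$
These $\ell+3$ vectors are linearly independent because $\ell<r$. Translation by each of them preserves $R\times Q_2$, which has $g\,2^{\ell+3}$ points. So the graph of far pairs is a disjoint union of $g$ copies of $Q_{\ell+3}$. ∎

## 5. Proof of Theorem A

Throughout, $r$ is sufficiently large in terms of $\varepsilon$ and $G$. The patterns below do not depend on $n$.

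### 5.1 Parameters

Apply Lemma 2 to $G'=\mathbb Z^2\oplus G$, and suppose its conclusion holds for all $k\ge k_0$. Choose $\ell\in\{k_0,k_0+1\}$ with $\ell\equiv r\pmod2$. Choose $a$ such that $G'$ is a summand of both $h_a$ and $h_{a+1}$ of $\mathrm{Ind}(Q_{\ell+3})$. Necessarily $0\le a\le2^{\ell+3}$.

Fix $t_0=t_0(\varepsilon,G)$, one less than a power of $2$, such that for both possible values of $\ell$ and all $t\ge t_0$,
$$\frac\varepsilon2\cdot\frac{2^t}{t+1}\ge2^{\ell+3}(t+1),\qquad(1-\varepsilon)\frac{2^t}{t-1}+1\le\frac{2^t}{t+1}-2^te^{-t/18}.\tag{7}$$

Let $\rho=\lceil3\log r\rceil$. We run the construction twice, with the following choices.

- **Run I:** $t=t_0$ and $M=0$.
- **Run II:** $t$ is the least integer with $t\ge3\rho+9$ and $t+1$ a power of $2$, and $M=\lfloor2^{r-t-1}r^{-2\rho-3}\rfloor$.

In both runs $t_0\le t=O(\log r)$.

Choose a linear map $\pi=(\pi_1,\pi_2):Q_r\to Q_t\times Q_2$ as follows. It sends $e_1,\dots,e_\ell$ to $0$. It sends every other basis vector to one of the $4t$ elements $(e_i,w)$, with $1\le i\le t$ and $w\in Q_2$. Each of these elements is used an even number of times, and at least $\rho$ times. This is possible because $r-\ell$ is even and at least $4t(\rho+1)$. The map $\pi$ is surjective, $\pi(\mathbf 1)=0$, and $\pi_1$ is $1$-Lipschitz.

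The Hamming code in $Q_t$ has minimum distance $3$ and size $2^t/(t+1)$. By Hoeffding's inequality, at most $2^te^{-t/18}$ points of $Q_t$ have weight at most $t/3$. Let $I$ be a set of $p\ge1$ codewords of weight greater than $t/3$, where $p$ will be fixed in §5.3. The set $\partial I$ of neighbors of points of $I$ is disjoint from $I$ and has size $tp$.

### 5.2 The pattern

Choose $z_1,\dots,z_M\in\ker\pi_1$ so that the $2M$ *centers* $z_j,\bar z_j$ are pairwise at distance at least $2\rho+4$. A greedy choice works: after $j<M$ steps, at most $2j\,r^{2\rho+3}<2^{r-t}=|\ker\pi_1|$ points are excluded. Define:

- $R=\pi^{-1}(I\times\{00\})$ and $A_1=\pi^{-1}(I\times\{01\})$;
- $D_j$ is the union of the balls of radius $\rho$ about $z_j$ and $\bar z_j$;
- $B=B'\cup B''$, where $B'=\pi_1^{-1}(\partial I)$ and $B''$ is the set of points at distance exactly $\rho+1$ from a center;
- $A_0$ consists of all remaining points.

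In Run II, words of $I$ have weight at least $\rho+4$, and all centers lie in $\ker\pi_1$. So the balls of radius $\rho+2$ about the centers miss $\pi_1^{-1}(I\cup\partial I)$. In Run I there are no centers. In both runs, therefore, the sets above form a partition into nonempty symmetric parts. Moreover, $A_0$ contains $\pi^{-1}(I\times\{10\})$ and every point at distance $\rho+2$ from a center.

*Verification of (P1).* An edge starting in $R$ or $A_1$ either has one of the directions $e_1,\dots,e_\ell$ and stays in that part, or ends in $B'$. An edge leaving $D_j$ ends in $B''$. This gives all the required distances of at least $2$. The balls of radius $\rho+2$ about $z_j$ and $\bar z_j$ miss $A_1$, $R$ and every other $D_i$. This gives the required distances of at least $3$.

The description of edges starting in $R$ also shows that $R$ satisfies the hypothesis of Lemma 4.

*Verification of (P2).* Let $y\in B'$, and let $u\in I$ be adjacent to $\pi_1(y)$. Then $y$ has at least $\rho$ neighbors in each of the four fibers $\pi^{-1}(u,w)$. A point of $B''$ has $\rho+1$ neighbors in some $D_j$ and $r-\rho-1$ neighbors in $A_0$. So every point of $B$ has at least $\rho$ neighbors in $A_0$ and at least $\rho$ neighbors in $A\setminus A_0$.

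Color the antipodal pairs of $Q_r$ independently and uniformly. For each $y\in B$ there are two bad events: its neighbors in $A_0$ are monochromatic, or its neighbors in $A\setminus A_0$ are monochromatic. Distinct neighbors of $y$ are not antipodal, so each event has probability at most $2^{1-\rho}\le2r^{-3}$.

Each event involves at most $r$ variables, and each variable occurs in at most $4r$ events. So each event shares a variable with at most $4r^2$ events, itself included. Since $e\cdot2r^{-3}\cdot4r^2\le1$, the Lovász local lemma [3, Corollary 5.1.2] gives a coloring with no bad event.

### 5.3 Reaching the prescribed degree

Put
$$\gamma=2^{r-t-\ell-3},\qquad g=p\gamma,\qquad\lambda=2^{\ell+3}t+2^{\ell+1}-a.$$
Then $|R|=2^{\ell+1}g$ and $|B'|=2^{\ell+3}tg$. Consequently
$$|A|+ag=2^r-|B''|-g\lambda.\tag{8}$$
Also $2^{\ell+3}(t-1)\le\lambda\le2^{\ell+3}(t+1)$.

The number $|B''|=2M\binom r{\rho+1}$ does not depend on $p$, and it is at most $2^r/r$. Set $\Delta=2^r-|B''|-(q+1)$. The hypothesis on $q$ gives
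$$\tfrac\varepsilon2\,2^r\le\Delta\le(1-\varepsilon)2^r.$$
Now fix $p=\lceil\Delta/(\gamma\lambda)\rceil$. Then
$$\frac\varepsilon2\cdot\frac{2^t}{t+1}\ \le\ p\ \le\ (1-\varepsilon)\frac{2^t}{t-1}+1.\tag{9}$$
By (7), there are enough codewords to choose $I$, and $p\ge\lambda$. The integer $i=g\lambda-\Delta$ therefore satisfies $0\le i<\gamma\lambda\le g$. By (8),
$$|A|+ag+i=q+1.$$

By Lemma 4, $L\cong\mathrm{Ind}(Q_{\ell+3})^{*g}$. Apply (3), using degree $a+1$ in $i$ of the factors and degree $a$ in the others. This gives
$$G^{2^{g-1}}\cong G\otimes(\mathbb Z^2)^{\otimes(g-1)}\ \preceq\ (G')^{\otimes g}\ \preceq\ h_{ag+i}(L).$$
By Lemma 3, $G^N\preceq h_{q+1}(X_{n,r})=H_q(X_{n,r})$, where
$$N=2^{s+g-1}s^M,\qquad s=n-r-1.$$

### 5.4 Counting

By (9), $g\ge\varepsilon\,2^{r-\ell-4}/(t+1)$. Since $t=O(\log r)$ and $M\le2^r/r$, we have $g/2\ge r+2+M\log(r+2)$. Using $s\ge n/(r+2)$, we obtain
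$$N\ \ge\ 2^n\,2^{\,g-r-2-M\log(r+2)}\,n^M\ \ge\ 2^n\,2^{g/2}\,n^M.$$

In Run I, $t$ is constant, so $N\ge2^n2^{2c\,2^r}$ for some $c=c(\varepsilon,G)>0$. In Run II, $N\ge2^nn^M$, where
$$M=2^{\,r-6\log^2r-O(\log r)}\ \ge\ 2\cdot2^{\,r-7\log^2r}.$$
The larger of the two values of $N$ is at least their geometric mean. This is the bound in Theorem A. ∎

## 6. Proof of Theorem B

An *elementary $k$-collapse* removes a face that has at most $k$ vertices and lies in a unique facet, together with all faces containing it. A complex is *$k$-collapsible* if such steps can remove all its faces. The *collapsibility number* is the least such $k$. A $k$-collapsible complex has no reduced homology in degrees at least $k$ [15].

We use the following criterion.

**Lew's theorem** [12, Theorem 4 and Proposition 11]. Let $\Gamma$ be a finite graph. Let $k$ be the largest integer for which there are pairwise nonadjacent vertices $v_1,\dots,v_k$ and vertices $w_1,\dots,w_k$ such that $v_iw_i$ is an edge for all $i$, and $v_iw_j$ is not an edge for $i<j$. Then $\mathrm{Ind}(\Gamma)$ is $k$-collapsible.

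The next lemma is due to Gao and Zhao [11] and answers a question of Alon, Jin and Sudakov. We include a proof for completeness, and claim no novelty for the lemma or for the characteristic-two method.

**Lemma 5.** Let $(a_1,b_1),\dots,(a_m,b_m)$ be pairs of points of $Q_n$. Suppose $d(a_i,b_i)>r$ for all $i$, and $d(a_i,b_j)\le r$ for $i<j$. Then $m\le2^{r+1}$.

*Proof.* Let $\mathbb F$ be the field of rational functions over $\mathbb F_2$ in indeterminates $\xi_{cj}$, where $1\le c\le n$ and $1\le j\le r+1$. The algebra
$$\mathcal A=\mathbb F[y_1,\dots,y_{r+1}]/(y_1^2,\dots,y_{r+1}^2)$$
has dimension $2^{r+1}$. The elements $\omega_c=\sum_j\xi_{cj}y_j$ satisfy $(1+\omega_c)^2=1$. So $u(x)=\prod_{c:\,x_c=1}(1+\omega_c)$ satisfies $u(x)u(x')=u(x+x')$.

Let $\tau:\mathcal A\to\mathbb F$ take the coefficient of $y_1\cdots y_{r+1}$. Then $\tau(u(x))$ is the sum of the monomials $\prod_j\xi_{c_jj}$ over all injections $j\mapsto c_j$ from $\{1,\dots,r+1\}$ into the support of $x$. These monomials are distinct, so $\tau(u(x))\ne0$ exactly when $|x|>r$.

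Thus the $m\times m$ matrix with entries $\tau(u(a_i)u(b_j))$ is triangular with nonzero diagonal. Its rank is at most $\dim\mathcal A$. ∎

Apply Lew's theorem to the graph of far pairs in $Q_n$, whose independence complex is $X_{n,r}$. Given $v_i,w_i$ as in that theorem, follow the sequence of pairs by its mirror image:
$$(v_1,w_1),\ \dots,\ (v_k,w_k),\ (w_k,v_k),\ \dots,\ (w_1,v_1).$$
Each pair is far. The distance from the first entry of an earlier pair to the second entry of a later pair has one of three forms:

- $d(v_i,w_j)$ with $i<j$;
- $d(v_i,v_j)$;
- $d(w_j,v_i)$ with $i<j$.

All of these are at most $r$. Lemma 5 gives $2k\le2^{r+1}$, so $X_{n,r}$ is $2^r$-collapsible.

For $n>r$, coordinate projection retracts $X_{n,r}$ onto $X_{r+1,r}\cong S^{2^r-1}$. So the collapsibility number is not smaller than $2^r$. ∎

## 7. Proof of Theorem C

The decomposition is a form of the Dold–Kan correspondence. Compare Brown and Higgins [7] for cubical abelian groups with connections.

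Let $F$ be a functor from the category of cubes $Q_j$, $j\ge0$, and $1$-Lipschitz maps to abelian groups. Two examples are $Q_j\mapsto H_q(X_{j,r})$ and the oriented chain group $Q_j\mapsto C_q(X_{j,r})$.

Let $T_j$ be the quotient of $F(Q_j)$ by the images coming from the facets $\{x_i=0\}$, $1\le i\le j$. For $j\ge1$, let $E_j(F)$ be the further quotient by the images coming from the facets $\{x_i=1\}$, $1\le i<j$. For $F=H_q$ this is $E_j(q,r)$.

*First decomposition.* Setting the $i$-th coordinate to zero induces an idempotent $\zeta_i$ on $F(Q_n)$. Its image is the image coming from the facet $\{x_i=0\}$. These idempotents commute, so $F(Q_n)$ is the direct sum over $S\subseteq\{1,\dots,n\}$ of the images of
$$\prod_{i\in S}(1-\zeta_i)\prod_{i\notin S}\zeta_i.$$
The image of $\prod_{i\notin S}\zeta_i$ is a copy of $F(Q_{|S|})$. Inside it, the image of $\prod_{i\in S}(1-\zeta_i)$ maps isomorphically onto $T_{|S|}$. Hence, naturally in $F$,
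$$F(Q_n)\cong\bigoplus_{j=0}^nT_j^{\binom nj}.\tag{10}$$

*Second decomposition.* An order-preserving map $\theta:\{1,\dots,j\}\to\{1,\dots,j'\}$ defines $\theta_*:Q_j\to Q_{j'}$ by
$$(\theta_*x)_b=\prod_{\theta(a)=b}x_a,$$
where an empty product is $1$. This construction is functorial in $\theta$. The map $\theta_*$ is $1$-Lipschitz, and it carries the facet $\{x_a=0\}$ into $\{x_{\theta(a)}=0\}$. So the groups $T_j$, $j\ge1$, form a cosimplicial abelian group with $T_j$ in degree $j-1$.

Its cofaces are induced by the inclusions of the facets $\{x_i=1\}$. Its normalized group in degree $m-1$, the quotient by the images of all cofaces but the last, is therefore $E_m(F)$. The dual Dold–Kan theorem [16, §8.4] says that the degree $j-1$ term of a cosimplicial abelian group is naturally a direct sum of normalized groups, with multiplicity $\binom{j-1}{m-1}$ in degree $m-1$. Thus
$$T_j\cong\bigoplus_{m=1}^jE_m(F)^{\binom{j-1}{m-1}}.\tag{11}$$

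The sum $\sum_{j\ge m}\binom nj\binom{j-1}{m-1}$ counts pairs $S'\subseteq S\subseteq\{1,\dots,n\}$ with $|S'|=m$ and $\max S\in S'$. Counting by $i=\max S$ shows that it equals $b(n,m)$. For $F=H_q$ with $q\ge1$ we have $T_0=0$. So (10) and (11) give the stated isomorphism.

*Upper bound on $m(r)$.* By (10) and (11), $E_m(F)$ is a natural direct summand of $F(Q_m)$. Hence $F\mapsto E_m(F)$ is exact. Since $H_q$ is a subquotient of $C_q$, the group $E_m(H_q)$ vanishes whenever $E_m(C_q)$ does.

The sum of the pairwise distances in a $q$-simplex is at most $r\binom{q+1}2$. Each nonconstant coordinate contributes at least $q$ to this sum. So there are at most $r(q+1)/2$ nonconstant coordinates.

If $m>r(q+1)/2+1$, every $q$-simplex therefore lies in at least two facets of $Q_m$, and $E_m(C_q)=0$. By Theorem B, only degrees $q\le2^r-1$ matter. Hence all the groups $E_m(q,r)$ vanish for $m>r2^{r-1}+1$. Since $E_{r+1}(2^r-1,r)=\mathbb Z$, the integer $m(r)$ exists.

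*Lower bound on $m(r)$.* We have $b(n,m)\le2^nn^{m-1}$. So for fixed $r$ and $q$,
$$\beta_q(X_{n,r})=O\big(2^nn^{m(r)-1}\big)\qquad(n\to\infty).$$
Compare this with Theorem A for $G=\mathbb Z$, $\varepsilon=1/4$ and $q=2^{r-1}$. It follows that $m(r)\ge2^{r-7\log^2r}$ for large $r$. ∎

## 8. Proof of Proposition D

**Part 1.** Appending a parity bit rounds each distance up to an even number. Since $r$ is even, this identifies $X_{n,r}$ with $\mathrm{VR}(Y;r)$, where $Y$ is the set of even-weight points of $Q_{n+1}$.

Let $F$ be an $(r+2)$-dimensional face of $Q_{n+1}$. Two points of $F\cap Y$ are far exactly when they are antipodal in $F$. So $P_F=\mathrm{VR}(F\cap Y;r)$ is an octahedral sphere with $2^{r+1}$ vertices.

Split the free coordinates of $F$ into blocks of sizes $3$ and $r-1$. Let $\sigma_F$ consist of the points of $F\cap Y$ with even weight on the first block. This is a facet of $P_F$, and it is cut out of $F$ by prescribing the parity on each block. No free coordinate is constant on $\sigma_F$. Hence $\sigma_F\notin P_{F'}$ for $F'\ne F$.

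Every point of $F$ is within distance $2$ of $\sigma_F$. A point $y\notin F$ is at distance at least $r+3$ from some point of $F$, so it is far from some point of $\sigma_F$. Thus $\sigma_F$ is a maximal simplex of $\mathrm{VR}(Y;r)$. Apply Lemma 1, with $L_F=\{\emptyset\}$, to the $2^{n-r-1}\binom{n+1}{r+2}$ faces $F$.

**Part 2.** Let $\pi:Q_r\to\mathbb F_2^3$ be the linear map sending $e_1,\dots,e_8$ to the eight elements of $\mathbb F_2^3$ and the other basis vectors to $0$. Then $\pi(\mathbf 1)=0$, and every point has a neighbor with any prescribed value of $\pi$.

Let $B$ be the set of odd-weight points. Put an even-weight point $x$ in $A_0$, $A_1$ or $R$ according as $\pi(x)$ has the form $(0,0,*)$, $(0,1,*)$ or $(1,*,*)$. Let $\chi$ be the third coordinate of $\pi$. This is a pattern with $M=0$ and $|A|=|R|=2^{r-2}$.

Lemma 4 with $\ell=0$ gives $L\cong\mathrm{Ind}(Q_3)^{*g}$, where $g=2^{r-3}$. The complex $\mathrm{Ind}(Q_3)$ consists of two disjoint solid tetrahedra joined by four edges, so $h_2(\mathrm{Ind}(Q_3))=\mathbb Z^3$. Since $|A|+2g=2^{r-1}$, the claim follows from (3) and Lemma 3. ∎

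## References

1. M. Adamaszek and H. Adams, *On Vietoris–Rips complexes of hypercube graphs*, J. Appl. Comput. Topol. 6 (2022), 177–192.
2. H. Adams and Ž. Virk, *Lower bounds on the homology of Vietoris–Rips complexes of hypercube graphs*, arXiv:2309.06222.
3. N. Alon and J. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.
4. M. Bendersky, S. Elia and J. Grbić, *Cohomological properties of the Vietoris–Rips complex of a hypercube graph*, arXiv:2605.00705.
5. J. Briggs, Z. Feng and C. Wells, *Facets in the Vietoris–Rips complexes of hypercubes*, arXiv:2408.01288.
6. A. Björner and M. Tancer, *Combinatorial Alexander duality: a short and elementary proof*, Discrete Comput. Geom. 42 (2009), 586–593. (The form of Alexander duality used in §3.)
7. R. Brown and P. J. Higgins, *Cubical abelian groups with connections are equivalent to chain complexes*, Homology Homotopy Appl. 5 (2003), 49–52.
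8. P. Csorba, *Subdivision yields Alexander duality on independence complexes*, Electron. J. Combin. 16(2) (2009), R11.
9. Z. Feng, *Homotopy types of Vietoris–Rips complexes of hypercube graphs*, arXiv:2305.07084.
10. F. Galetto, J. Montaño and Z. Wellner, *Homology of Vietoris–Rips complexes of hypercube graphs via group actions*, arXiv:2606.20784.
11. Gao and Zhao, preprint on skew Hamming set-pair systems, Theorem 2.2, as quoted in [13].
12. A. Lew, *Collapsibility of simplicial complexes of hypergraphs*, Electron. J. Combin. 26(4) (2019), P4.10.
13. S. Selvaraja, *Collapsibility of Vietoris–Rips complexes of hypercube graphs in codimension two*, arXiv:2611.20820.
14. S. Shukla, *On Vietoris–Rips complexes (with scale 3) of hypercube graphs*, SIAM J. Discrete Math. 37 (2023), 1472–1495.
15. G. Wegner, *d-collapsing and nerves of families of convex sets*, Arch. Math. 26 (1975), 317–321.
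16. C. Weibel, *An Introduction to Homological Algebra*, Cambridge University Press, 1994.
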